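\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Speh}{{\rm Speh}}
\newcommand{\HC}{{\rm HC}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calK}{\mathcal K}
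\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}

\title[Orthogonal and unitary periods of unitary representations]
{Orthogonal and unitary periods on the unitary dual of Archimedean general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplicity one fails for the symmetric pairs $(\GL_n(\R),{\rm O}(p,q))$ and $(\GL_n(\C),{\rm U}(p,q))$ when $pq\neq0$. In this paper, we compute the dimension of the space of invariant linear forms on every irreducible unitary representation, for both pairs and all signatures. The generating polynomial of these dimensions is an explicit product over the Speh factors of the representation. The main point is the upper bound. An orbit analysis on a flag variety reduces it to the intersection of an annihilator variety with the diagonal matrices, whose coordinate ring was determined by De Concini--Procesi and Tanisaki.
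\end{abstract}

\maketitle

\section{Problem and set up}

The spaces of non-degenerate quadratic and Hermitian forms are among the most classical symmetric spaces. Let $F=\R$ or $\C$, and let $G_n=\GL_n(F)$. For $p+q=n$, put
\[
    \eps=\left(\begin{array}{cc} I_p & \\ & -I_q\end{array}\right),\qquad
    H_{p,q}=\left\{g\in G_n~\big|~{}^t\bar g\,\eps\, g=\eps\right\}.
\]
Thus $H_{p,q}={\rm O}(p,q)$ if $F=\R$, and $H_{p,q}={\rm U}(p,q)$ if $F=\C$. The problem is to compute
\[
    m_p(\pi)=\dim\Hom_{H_{p,q}}(\pi,\C)
\]
for an irreducible Casselman--Wallach representation $\pi$ of $G_n$. These numbers are finite but often larger than one, so their values carry more information than their non-vanishing.

\vskip 5pt

For induced representations whose parameter is in general position, the invariant forms are governed by the open orbits of $H_{p,q}$ on a flag manifold. See the work of Oshima--Sekiguchi \cite{OS}, van den Ban \cite{vdB} and Carmona--Delorme \cite{CD}, and the recent paper of Chaudouard--Chen \cite{CC}. Unitary periods were studied in depth by Feigon--Lapid--Offen \cite{FLO}. In an appendix to that paper, Aizenbud and Lapid proved that a distinguished representation of $\GL_n(\C)$ is Galois invariant, and bounded $m_p(\pi)$ by a sum of binomial coefficients over a set of involutions. The exact value for irreducible principal series of $\GL_n(\C)$ is the subject of a conjecture of Prasad \cite[Sect. 20]{Pr}. Over $p$-adic fields, the multiplicities of unitary periods of generic representations were computed by Beuzart-Plessis \cite{BP}.

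\vskip 5pt

These results do not determine the multiplicities of non-generic unitary representations, such as the local components of the residual spectrum. The parameter of such a representation is far from general position, and one has to decide how many invariant forms on the standard module descend to its Langlands quotient. The distinguished part of the Archimedean unitary dual is known for several pairs with multiplicity one, see for example \cite{GOSS} and \cite{PWZ}. To the best of our knowledge, the multiplicities for ${\rm O}(p,q)$ and ${\rm U}(p,q)$ have remained open.

\vskip 5pt

The purpose of this paper is to compute them on the whole unitary dual. We need some conventions. By a \textit{discrete series} we mean a character of $G_1$ or, if $F=\R$, an essentially square-integrable representation of $G_2$. It need not be unitary. We call it \textit{spherical} if it is a character of the form $|\cdot|^s$, $s\in\C$. For a discrete series $\delta$, let $\Speh(\delta,m)$ be the unique irreducible quotient of
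\[
    \delta|\det|^{\frac{m-1}{2}}\times\delta|\det|^{\frac{m-3}{2}}\times\cdots\times\delta|\det|^{-\frac{m-1}{2}}.
\]
If $\delta$ is a character, this is the character $\delta\circ\det$ of $G_m$. Every irreducible representation $\pi$ is the Langlands quotient attached to a unique multiset of discrete series, its \textit{Langlands data}. We say that $\pi$ is \textit{even} if:
\begin{itemize}
    \item $F=\R$, and each member of its Langlands data has central character trivial at $-1$; or

    \vskip 5pt

    \item $F=\C$, and $\pi\simeq\pi^c$, where $\pi^c(g)=\pi(\bar g)$.
\end{itemize}
We collect all signatures in the polynomial $P_\pi(z)=\sum_{p=0}^n m_p(\pi)z^p$.

\begin{Thm}\label{T:Main}
Suppose that the representation
\[
    \pi=\Speh(\delta_1,n_1)\times\cdots\times\Speh(\delta_u,n_u)
\]
of $G_n$ is irreducible. If $\pi$ is not even, then $P_\pi=0$. If $\pi$ is even, then
\[
    P_\pi(z)=z^d\prod_{\delta_i\ {\rm spherical}}\left(1+z+\cdots+z^{n_i}\right),
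    \qquad\text{where}\quad 2d=n-\sum_{\delta_i\ {\rm spherical}}n_i.
\]
\end{Thm}

By Vogan's classification \cite{V86}, every irreducible unitary representation has this form, a complementary series contributing two factors. So does every irreducible generic representation, with all $n_i=1$. Reading off the coefficients, we get:

\begin{Cor}
An irreducible unitary representation $\pi$ of $G_n$ is $H_{p,q}$-distinguished if and only if it is even and $\min(p,q)\geq d$. In that case the invariant form is unique up to a scalar if and only if $\min(p,q)=d$ or exactly one $\delta_i$ is spherical.
\end{Cor}

For example, the representation $1_{G_2}\times 1_{G_2}$ of $G_4$ has multiplicities $1,2,3,2,1$. For ${\rm U}(2,2)$, the bound of Aizenbud--Lapid in this example is $11$. For an arbitrary irreducible representation our method does not give the exact value, but it gives the following bound.

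\begin{Thm}\label{T:General}
Let $\pi$ be any irreducible representation of $G_n$. If $\pi$ is not even, then $P_\pi=0$. If $\pi$ is even and its Langlands data have $n-2d$ spherical members, then
\[
    m_p(\pi)\leq\binom{n-2d}{p-d}.
\]
\end{Thm}

\vskip 5pt

Annihilator varieties were used by Gourevitch--Sayag \cite{GS} as an obstruction to distinction. Here we use their equations to count invariant forms. The relevant variety is not that of $\pi$, which is too large, but that of the product of the spherical factors of $\pi$. Most of the work consists in removing the other factors.

\vskip 5pt

Here is the plan of the paper. In Section \ref{S:Prep} we construct enough invariant forms (Proposition \ref{P:Lower}) and recall the ring of De Concini--Procesi. In Section \ref{S:Vogan} we use the classification by lowest $K$-types to write an associated graded module of $\pi$ as a quotient of a space of sections of a vector bundle (Proposition \ref{P:Graded}). In Section \ref{S:Orbit} we compute the coinvariants of this space by an orbit analysis (Proposition \ref{P:Open}). Both theorems are proved in Section \ref{S:Proof}.

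\subsection*{Notations}

We write $|\cdot|$ for the normalized absolute value of $F$, and $\times$ for normalized parabolic induction. The Harish-Chandra module of $\pi$ is $\pi^{\HC}$. Lie algebras are complexified, and $\calU(\cdot)$ is the enveloping algebra. The symmetric group on $m$ letters is $\fS_m$. We shall use the standard fact that, if a product of irreducible representations is irreducible, then its Langlands data are the union of those of the factors, and the factors may be permuted.

\vskip 5pt

Let $K={\rm O}(n)$ or ${\rm U}(n)$, acting on $V=\C^n$. Its complexification is $\bK={\rm O}(V)$ or $\GL(V)$. In the Cartan decomposition $\fg=\fk\oplus\fp$ of the Lie algebra of $G_n$, we identify $\fp$ with the space of symmetric matrices if $F=\R$, and with $\End(V)$ if $F=\C$. The trace form identifies $\fk$ and $\fp$ with their duals, so that $\Sym(\fp)=\C[\fp]$. Superscripts $\pm$ denote eigenspaces of $\eps$, which acts on $\fk$ and $\fp$ by conjugation. The Lie algebra of $H_{p,q}$ is $\fk^+\oplus\fp^-$, and the complexification of $K\cap H_{p,q}$ is the centralizer $\bK^+$ of $\eps$ in $\bK$.

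\vskip 10pt

\section{Preparations for the proof}\label{S:Prep}

\subsection{Open orbits and the lower bound}

Inequalities between polynomials are understood coefficient by coefficient.

\begin{Lem}\label{L:Product}
Let $\tau_1,\dots,\tau_k$ be irreducible representations, each unitary up to a twist by a power of $|\det|$. Then $P_{\tau_1\times\cdots\times\tau_k}\geq P_{\tau_1}\cdots P_{\tau_k}$.
\end{Lem}

\begin{proof}
The open orbits of $H_{p,q}$ on the relevant flag manifold are indexed by the sequences of signatures $(p_i,q_i)$ with sum $(p,q)$, and the stabilizers are the groups $\prod_iH_{p_i,q_i}$. Integration over such an orbit turns a $\prod_i H_{p_i,q_i}$-invariant form on $\boxtimes_i\tau_i$ into a family of $H_{p,q}$-invariant forms on $\tau_1|\det|^{s_1}\times\cdots\times\tau_k|\det|^{s_k}$. In the compact picture this family extends meromorphically to $s\in\C^k$, by \cite{BrD} and \cite{CD}.

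\vskip 5pt

Let $N$ be the coefficient of $z^p$ in $\prod_iP_{\tau_i}$. We obtain $N$ families, which we restrict to a line through $0$ not contained in their polar set. Testing on sections supported in the open orbits shows that they are linearly independent over the field of meromorphic germs at $0$. In their span over this field, the families holomorphic at $0$ form a module $\Lambda$ over the discrete valuation ring of holomorphic germs. It has rank $N$, and evaluation on $N$ suitable vectors embeds it in a free module of finite rank. Hence $\Lambda$ is free of rank $N$. An element of $\Lambda$ vanishing at $0$ is divisible in $\Lambda$ by the coordinate on the line. So the values at $0$ of a basis of $\Lambda$ are linearly independent invariant forms.
\end{proof}

\begin{Lem}\label{L:Blocks}
The following representations $\tau$ of $G_{2m}$ satisfy $P_\tau\geq z^m$.
\begin{enumerate}
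    \item $F=\C$ and $\tau=(\delta\circ\det_m)\times(\delta^c\circ\det_m)$, for a character $\delta$.
    \item $F=\R$ and $\tau=\Speh(\delta,m)$, for an even discrete series $\delta$ of $G_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Conjugate $H={\rm U}(m,m)$ so that it meets the inducing parabolic subgroup $P$ in a Siegel parabolic subgroup, with Levi factor $\{{\rm diag}(g,{}^t\bar g^{-1})\}$. The inducing character is trivial on this Levi factor. The square root of the modulus character of $P$ restricts to $|\det g|^m$, which is the modulus character of $P\cap H$. So integration over the closed orbit $(P\cap H)\backslash H$ is a non-zero invariant form.

\vskip 5pt

(2) We use Sun's theorem \cite[Sect. 1.3]{Sun}, in the way it is applied there to symplectic periods. We may twist $\delta$ so that it is trivial on the positive scalars. Let $\pm a$ be its lowest ${\rm SO}(2)$-types, so that $a$ is even. Take the complex structure $y=\left(\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right)$, with centralizer $L=\GL_m(\C)$. In the normalization of \cite{Sun}, $\tau^{\HC}$ is cohomologically induced from the character $\kappa=(\det/|\det|_\C^{1/2})^{a+m-1}$ of $L$, and its bottom layer has highest weight $(a,\dots,a)$.

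The involution defining $H={\rm O}(m,m)$ sends $y$ to $-y$, and $L\cap H={\rm O}_m(\C)$. In this situation Sun's theorem gives a non-zero invariant form on $\tau^{\HC}$, provided that two conditions hold. First, $\kappa|_{L\cap H}$ should be the character $\det^{m-1}$ of the top exterior power of $\wedge^2\C^m$. Second, the ${\rm SO}(2m)$-type $(a,\dots,a)$ should have a one-dimensional space of ${\rm S}({\rm O}(m)\times{\rm O}(m))$-invariants. Both hold since $a$ is even, the second by the Cartan--Helgason theorem. The form extends continuously to $\tau$ by the automatic continuity theorem for symmetric pairs \cite{BaD}, \cite{BrD}.
\end{proof}

\begin{Prop}\label{P:Lower}
If $\pi$ in Theorem \ref{T:Main} is even, then $P_\pi$ is at least the polynomial stated there.
\end{Prop}

\begin{proof}
Since $|\det|$ is trivial on every $H_{p,q}$, a spherical factor $\Speh(\delta_i,n_i)$ has polynomial $1+z+\cdots+z^{n_i}$. For $F=\R$ we conclude by Lemmas \ref{L:Product} and \ref{L:Blocks}(2).

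For $F=\C$, write $\pi=\pi_+\times\pi_0\times\pi_-$, according as $\delta_i$ restricts to a positive, zero or negative power of the identity character of the unit circle. These three representations are irreducible. Comparing Langlands data in $\pi\simeq\pi^c$ gives $\pi_-\simeq\pi_+^c$. So $\pi$ is the product of $\pi_0$ and representations as in Lemma \ref{L:Blocks}(1), and Lemma \ref{L:Product} applies again.
\end{proof}

\subsection{The ring of De Concini--Procesi}\label{SS:DP}

Let $\nu=(\nu_1,\dots,\nu_v)$ be a partition of $n_0$, and let $\calO_\nu\subset\mathfrak{gl}_{n_0}$ be the Richardson orbit attached to the Levi subgroup $\prod_i\GL_{\nu_i}$. Its Jordan type is the transpose of $\nu$. For $1\leq r\leq n_0$, let $T^{e_r}$ be the greatest common divisor of the $r\times r$ minors of $T-A$, where $A\in\calO_\nu$ and $T$ is an indeterminate. For an arbitrary $A\in\mathfrak{gl}_{n_0}$, write
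\[
    \wedge^r(T-A)=\sum_k C_{r,k}(A)\,T^k,\qquad C_{r,k}(A)\in\End(\wedge^r\C^{n_0}).
\]
For $k<e_r$, the entries of $C_{r,k}$ are homogeneous polynomials vanishing on $\overline{\calO_\nu}$.

\vskip 5pt

If $A={\rm diag}(t_1,\dots,t_{n_0})$, then $C_{r,k}(A)$ is diagonal. Its entry at a subset $S\subset\{1,\dots,n_0\}$ of size $r$ is the coefficient $c_k(S)$ of $T^k$ in $\prod_{i\in S}(T-t_i)$. Let $\calT_\nu\subset\C[t]=\C[t_1,\dots,t_{n_0}]$ be the ideal generated by all $c_k(S)$ with $k<e_{|S|}$. The following is due to De Concini--Procesi \cite{DP} and Tanisaki \cite{Ta}.

\begin{Thm}\label{T:DP}
As a representation of $\fS_{n_0}$, we have $\C[t]/\calT_\nu\simeq\Ind_{\fS_{\nu_1}\times\cdots\times\fS_{\nu_v}}^{\fS_{n_0}}\C$.
\end{Thm}

Fix signs $\eps_1,\dots,\eps_{n_0}$, of which $p_0$ are $+1$ and $q_0$ are $-1$, and let $W'=\fS_{p_0}\times\fS_{q_0}$ be their stabilizer. For $b\in\{0,1\}^r$ and $h\in\Z_{\geq0}^r$, put
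\begin{equation}\label{E:Generators}
    f_{r,k,b,h}=\sum_{|S|=r}\ \sum_{w}\ c_k(S)\prod_{i=1}^r\eps_{w(i)}^{b_i}t_{w(i)}^{h_i},
\end{equation}
where $w$ runs over the bijections $\{1,\dots,r\}\to S$.

\begin{Lem}\label{L:DP}
The ideal of $\C[t]^{W'}$ generated by the $f_{r,k,b,h}$ with $k<e_r$ is $\calT_\nu^{W'}$. Its codimension is the coefficient of $z^{p_0}$ in $\prod_i(1+z+\cdots+z^{\nu_i})$.
\end{Lem}

\begin{proof}
These elements lie in $\calT_\nu^{W'}$. Conversely, $\calT_\nu^{W'}$ is spanned by the $W'$-averages of the products $f\cdot c_k(S)$ with $k<e_{|S|}$, and we may take $f$ invariant under the stabilizer of $S$ in $W'$. This stabilizer is a product of four symmetric groups. Hence $f$ is a polynomial in the power sums $\sum_{i\in S}\eps_i^\alpha t_i^\beta$ and $\sum_{i=1}^{n_0}\eps_i^\alpha t_i^\beta$. The latter are $W'$-invariant, so we may assume that $f$ is a symmetric polynomial in the pairs $(\eps_i,t_i)$, $i\in S$.

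Among the subsets of size $r=|S|$, the $W'$-orbit of $S$ is determined by the value of $\sum_{i\in S}\eps_i$. So its indicator function is also a symmetric polynomial in these pairs. The inner sums in (\ref{E:Generators}) span the products of $c_k(S)$ with all such symmetric polynomials. Thus the average of $f\cdot c_k(S)$ is a linear combination of the $f_{r,k,b,h}$.

By Theorem \ref{T:DP}, the codimension is the number of double cosets $W'\backslash\fS_{n_0}/\prod_i\fS_{\nu_i}$. This is the number of ways to write $p_0=\sum_ip_i$ with $0\leq p_i\leq\nu_i$.
\end{proof}

\vskip 10pt

\section{Vogan's classification by lowest $K$-types}\label{S:Vogan}

In this section and the next, $\pi$ is an arbitrary irreducible representation of $G_n$.

\subsection{The data attached to a representation}

We attach integers to each member $\delta$ of the Langlands data of $\pi$.
\begin{itemize}
    \item If $F=\C$, we take the integer $a$ such that $\delta(\zeta)=\zeta^a$ on the unit circle.

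    \vskip 5pt

    \item If $F=\R$, we take $0$ when $\delta$ is a character, and the two lowest ${\rm SO}(2)$-types $\pm a$ otherwise. Note that $a\geq2$ in the latter case.
\end{itemize}
Choose $\xi\in\sqrt{-1}\,{\rm Lie}(K)$ with these $n$ integers as eigenvalues on $V$. On any space where $\xi$ acts, a subscript $a$ denotes the $a$-eigenspace, and subscripts such as $\leq a$ denote sums of eigenspaces. Put $n_0=\dim V_0$. The centralizer $L$ of $\xi$ in $G_n$ has Lie algebra $\fg_0$, and is the product of $G_{n_0}$ and some complex general linear groups.

\vskip 5pt

Let $\pi_0$ be the irreducible representation of $G_{n_0}$ whose Langlands data are the $\delta$ with attached integer $0$. Let $j$ be the number of these $\delta$ which are not spherical, so that $j=0$ if $F=\C$. Define a representation of $L\cap K$ by
\[
    E=\begin{cases}
        \bigotimes_{a\neq0}(\det V_a)^{\otimes a}, & F=\C;\vspace{0.4em}\\
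        \bigotimes_{a>0}(\det V_a)^{\otimes a}\otimes\wedge^jV_0, & F=\R.
    \end{cases}
\]
Let $Q\subset\bK$ be the stabilizer of the filtration $(V_{\leq a})_a$. Its Lie algebra is $\fk_{\leq0}$. Put $X=\bK/Q$ and $\ell=\dim X$. The variety $X$ is connected unless $F=\R$ and $n_0=0$, in which case it has two components. We inflate representations of $L\cap K$ to $Q$. For a $Q$-module $U$, we write $\ul U$ for the associated vector bundle on $X$, and $U^\sharp=U\otimes\wedge^\ell\fk_{>0}$.

\vskip 5pt

Let $\Pi_i$ be the derived Bernstein functors from $(\fg,L\cap K)$-modules to $(\fg,K)$-modules \cite{KV}. They commute with restriction from $\fg$ to $\fk$, and the action of $\fp$ on $\Pi_i(N)$ is obtained by applying $\Pi_i$ to the action map $\fp\otimes N\to N$. The duality between these functors and sheaf cohomology \cite{HMSW}, \cite{KV} gives natural isomorphisms
\begin{equation}\label{E:BWB}
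    \Pi_{\ell-i}\left(\calU(\fk)\otimes_{\calU(\fk_{\leq0})}U^\sharp\right)\simeq H^i(X,\ul U),\qquad i\in\Z,
\end{equation}
compatible with tensoring by $\bK$-modules.

\vskip 5pt

The lowest $K$-type of $\pi$ is $\Gamma(X,\ul E)$, and $\fg_{\geq0}$ is the parabolic subalgebra which Vogan attaches to it. We need the following case of his classification. See \cite[Sect. 6.5, 6.6]{V81} and \cite[Sect. 2]{SV}, and \cite{V86} for the explicit form for general linear groups.

\begin{Thm}\label{T:Vogan}
There is an irreducible $(\fg_0,L\cap K)$-module $Z$ such that:
\begin{enumerate}
    \item $E^\sharp$ occurs in $Z$ exactly once;
    \item the $G_{n_0}$-factor of $Z$ is the twist of $\pi_0^{\HC}$ by a character;
    \item $\Gamma(X,\ul E)$ occurs exactly once in $\Pi_\ell(\calU(\fg)\otimes_{\calU(\fg_{\leq0})}Z)$, as the image of the map induced by $E^\sharp\subset Z$, and $\pi^{\HC}$ is the irreducible subquotient containing it.
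\end{enumerate}
\end{Thm}

No positivity of the infinitesimal character is assumed here, and the induced module need not be irreducible.

\subsection{A vanishing lemma}

Let
\[
    \widetilde X=\bK\times_Q\fp_{\leq0}\subset X\times\fp,\qquad
    M=\Gamma(\widetilde X,\ul E)=\bigoplus_{k\geq0}\Gamma\left(X,\ul{\Sym^k(\fp/\fp_{<0})\otimes E}\right),
\]
where we use the same symbol for $\ul E$ and its pull-back. Then $M$ is a graded $\C[\fp]$-module with an action of $\bK$. The orthogonal complement of $\fp_{\leq0}$ is $\fp_{<0}$. So the structure sheaf of $\widetilde X$ has the Koszul resolution $\wedge^\bullet\ul{\fp_{<0}}\otimes\C[\fp]$. The next proof combines this resolution with Bott's theorem, in the manner of Broer \cite{Br}.

\begin{Lem}\label{L:Vanishing}
We have $H^i(\widetilde X,\ul E)=0$ for $i>0$, and $M$ is generated over $\C[\fp]$ by $\Gamma(X,\ul E)$.
\end{Lem}

\begin{proof}
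We may replace $\bK$ and $X$ by their components through the base points. Choose a Cartan subalgebra of $\fk_0$, and positive roots of $\fk$ for which $\xi$ is dominant. Let $\rho$ be their half sum, and let $c$ be the scalar by which $\xi$ acts on $E$. By Bott's theorem, each highest weight $\tau$ occurring in $H^i(X,\ul U)$ satisfies $\tau+\rho=w(\gamma+\rho)$ for some weight $\gamma$ of $U$ and some $w$ in the Weyl group.

\vskip 5pt

$\bullet$ Suppose that $U=\Sym^k(\fp/\fp_{<0})\otimes E$. Then $\langle\gamma,\xi\rangle\geq c$. Since $\tau+\rho$ and $\xi$ are dominant, $\langle\tau+\rho,\xi\rangle\geq\langle\gamma+\rho,\xi\rangle$. Hence $\langle\tau,\xi\rangle\geq c$.

\vskip 5pt

$\bullet$ Suppose that $U=\wedge^k\fp_{<0}\otimes E$ with $k\geq1$. We claim that $\langle\tau,\xi\rangle<c$. If $F=\C$, the weights of $\fp_{>0}$ are the roots in $\fk_{>0}$. If $F=\R$, write $\xi=(a_1,\dots,a_d,0,\dots,0)$ in standard coordinates $x_i$, with all $a_i\geq2$. Then the weights of $\fp_{>0}$ are the roots in $\fk_{>0}$ together with $2x_1,\dots,2x_d$. In both cases
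\[
    \gamma=e-\beta-\alpha,
\]
where $e$ is a weight of $E$, $\alpha$ is a sum of distinct roots in $\fk_{>0}$, and $\beta$ is a sum of distinct $2x_i$ (with $\beta=0$ if $F=\C$). Moreover $(\alpha,\beta)\neq(0,0)$. We have
\[
    \langle\tau+\rho,\xi\rangle=\langle e-\beta,w^{-1}\xi\rangle+\langle\rho-\alpha,w^{-1}\xi\rangle.
\]
The second term is at most $\langle\rho,\xi\rangle$, since $\rho-\alpha$ is a weight of the representation of highest weight $\rho$.

The first term is at most $c=\|\xi\|^2$, with equality only if $\beta=0$ and $w^{-1}\xi=\xi$. For $F=\C$ this is the Cauchy--Schwarz inequality, as $e=\xi$. For $F=\R$, the $i$-th coordinate of $e-\beta$ is $a_i$ or $a_i-2$ for $i\leq d$, and lies in $\{0,\pm1\}$ for $i>d$. So any $d$ of these coordinates form a vector of norm at most $\|\xi\|$, with equality only if they are the first $d$ and $\beta=0$. Now apply the Cauchy--Schwarz inequality on the support of $w^{-1}\xi$.

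If the first term equals $c$, then $\alpha\neq0$ and the second term is $\langle\rho-\alpha,\xi\rangle<\langle\rho,\xi\rangle$. This proves the claim.

\vskip 5pt

Let $i$ be the largest integer such that $H=H^i(\widetilde X,\ul E)$ is non-zero. Then $H/\fp H$ is the $i$-th cohomology of the derived fiber of $R\Gamma(\widetilde X,\ul E)$ at $0\in\fp$. The Koszul differential vanishes at $0$, so
\[
    H/\fp H\simeq\bigoplus_{k\geq0}H^{i+k}\left(X,\ul{\wedge^k\fp_{<0}\otimes E}\right).
\]
By the two estimates, the summands with $k\geq1$ have no constituent in common with $H$. Hence $H/\fp H=H^i(X,\ul E)$. This space is non-zero by the graded Nakayama lemma. The highest weights of $E$ are dominant, so $i=0$, and both assertions follow.
\end{proof}

\subsection{An associated graded module}

By Theorem \ref{T:Vogan}(1), $Z$ is a quotient of $\widetilde Z=\calU(\fg_0)\otimes_{\calU(\fk_0)}E^\sharp$. Filter $\widetilde Z$ by degree, so that $\gr\widetilde Z=\C[\fp_0]\otimes E^\sharp$. Define the graded submodule $J\subset\C[\fp_0]\otimes E$ by
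\[
    J^\sharp=\gr\ker(\widetilde Z\to Z).
\]
The projection $\fp_{\leq0}\to\fp_0$ makes $\C[\fp_0]\otimes E$ a $Q$-submodule of $\C[\fp_{\leq0}]\otimes E$. In this way $\Gamma(X,\ul J)\subset M$.

\begin{Prop}\label{P:Graded}
There is a good filtration on $\pi^{\HC}$ such that $\gr\pi^{\HC}\simeq M/I$, where $I$ is a graded $\bK$-stable $\C[\fp]$-submodule containing $\Gamma(X,\ul J)$.
\end{Prop}

\begin{proof}
Put $N=\calU(\fg)\otimes_{\calU(\fg_{\leq0})}\widetilde Z$ and $Y=\Pi_\ell(N)$. Filter $N$ by $F_kN=\calU(\fk)\calU_k(\fg)E^\sharp$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
    \gr_kN\simeq\calU(\fk)\otimes_{\calU(\fk_{\leq0})}\left(\Sym^k(\fp/\fp_{<0})\otimes E\right)^\sharp,
\]
and $\fp\otimes\gr_kN\to\gr_{k+1}N$ is induced by multiplication in the symmetric algebra. By (\ref{E:BWB}) and Lemma \ref{L:Vanishing}, $\Pi_i(\gr_kN)=0$ for $i\neq\ell$. Therefore the spaces $F_kY=\Pi_\ell(F_kN)$ form an exhaustive filtration of $Y$, with $\gr Y\simeq M$. By Lemma \ref{L:Vanishing} again, $Y$ is generated by $F_0Y=\Gamma(X,\ul E)$.

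\vskip 5pt

Consider the natural map
\[
    \phi:Y\longrightarrow\Pi_\ell\left(\calU(\fg)\otimes_{\calU(\fg_{\leq0})}Z\right).
\]
Its image is the submodule generated by $\Gamma(X,\ul E)$, which has $\pi^{\HC}$ as a quotient by Theorem \ref{T:Vogan}(3). Give $\pi^{\HC}$ the quotient filtration. Then $\gr\pi^{\HC}=M/I$ with $I\supset\gr\ker\phi$.

Let $J_k$ be the part of $J$ of degree $k$. Lift $J_k^\sharp$, equivariantly for $L\cap K$, to $F_k\widetilde Z\cap\ker(\widetilde Z\to Z)$. This gives a map
\[
    \calU(\fk)\otimes_{\calU(\fk_{\leq0})}J_k^\sharp\longrightarrow F_kN
\]
whose composite to $\calU(\fg)\otimes_{\calU(\fg_{\leq0})}Z$ is zero. Applying $\Pi_\ell$, we get a map $\Gamma(X,\ul{J_k})\to F_kY\cap\ker\phi$ which lifts the inclusion $\Gamma(X,\ul{J_k})\subset M$. Hence $\Gamma(X,\ul J)\subset I$.
\end{proof}

\vskip 10pt

\section{Orbit analysis on the flag variety}\label{S:Orbit}

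Fix the signature $(p,q)$. Put
\[
    R=(M/\fp^-M)^{\bK^+},
\]
and let $\bar I$ be the image of $I^{\bK^+}$ in $R$. An $H_{p,q}$-invariant form on $\pi$ is determined by the form it induces on $(\pi^{\HC}/\fp^-\pi^{\HC})^{\bK^+}$. Since $\bK^+$ is reductive, the associated graded of this space is a quotient of $R/\bar I$. Thus
\begin{equation}\label{E:Bound}
    m_p(\pi)\leq\dim R/\bar I.
\end{equation}
In this section we compute $R$. Restricting the Koszul resolution to $X\times\fp^+$, we get a complex
\[
    \calK=\wedge^\bullet\ul{\fp_{<0}}\otimes\C[\fp^+]\otimes\ul E
\]
on $X$, placed in non-positive degrees. It is a direct sum of bounded complexes of $\bK^+$-equivariant vector bundles of finite rank. By Lemma \ref{L:Vanishing}, $R\Gamma(X,\calK)$ is the derived tensor product of $M$ with $\C[\fp^+]=\C[\fp]/(\fp^-)$ over $\C[\fp]$. In particular
\begin{equation}\label{E:Hyper}
    R=\mathbb H^0(X,\calK)^{\bK^+}.
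\end{equation}
The symmetric subgroup $\bK^+$ has finitely many orbits on $X$. We shall discard them one at a time by looking at weights in local cohomology, a method which we take from Teleman \cite{Te}.

\subsection{Weights at a point}

Let $x\in X$, with stabilizer $Q_x$. A \textit{grading} of $x$ is a $\bK$-conjugate $\xi_x$ of $\xi$ whose eigenspaces define the filtration $x$. When working at $x$, subscripts refer to $\xi_x$. The group $Q_x\cap\eps Q_x\eps$ contains a maximal torus of $\bK$ normalized by $\eps$. So we can choose $\xi_x$ to commute with $\xi_x'=\eps\xi_x\eps$. Put
\[
    \eta=\xi_x+\xi'_x\in\fk^+.
\]
We call $x$ \textit{split} if it has a grading with $\eta=0$, and in that case we always choose such a grading.

\vskip 5pt

Write $V_{a,b}$, $\fk_{a,b}$ and $\fp_{a,b}$ for the joint eigenspaces of $(\xi_x,\xi'_x)$. On them $\eta$ acts by $a+b$, and $\eps$ exchanges the indices $(a,b)$ and $(b,a)$. The stabilizer of $x$ in $\bK^+$ is a semidirect product $\bL^+\ltimes\mathbf N^+$. Here $\bL^+$ is the centralizer of $\xi_x$ in $\bK^+$, a reductive group in whose Lie algebra $\eta$ is central. The group $\mathbf N^+$ is unipotent, and $\eta$ has negative eigenvalues on its Lie algebra $\mathfrak n^+$. Let
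\[
    N_x=\fk/(\fk_{\leq0}+\fk^+)
\]
be the normal space to the $\bK^+$-orbit of $x$.

\begin{Lem}\label{L:Weights}
If $\eta\neq0$, then all eigenvalues of $\eta$ on $H^\bullet(\calK_x)\otimes\det N_x\otimes\Sym(N_x)$ are positive. Here $\calK_x$ is the fiber of $\calK$ at $x$.
\end{Lem}

\begin{proof}
The fiber $\calK_x$ is the Koszul complex of the linear map $\fp_{<0}\to\fp/\fp^-$, tensored with $E$. Hence
\begin{equation}\label{E:Fiber}
    H^\bullet(\calK_x)\simeq\wedge^\bullet(\fp_{<0}\cap\fp^-)\otimes\C[\fp_{\leq0}\cap\fp^+]\otimes E.
\end{equation}
An eigenvector of $\eps$ in $\fp_{\leq0}$ lies in $\bigoplus_{a,b\leq0}\fp_{a,b}$. Likewise, an eigenvector of $\eps$ in $\fp_{<0}$ or $\fk_{<0}$ has components only in bidegrees $a,b<0$. So $\eta$ has non-negative eigenvalues on $\C[\fp_{\leq0}\cap\fp^+]$, negative eigenvalues on $\fp_{<0}\cap\fp^-$, and positive eigenvalues on $N_x=(\fk_{<0}\cap\fk^-)^*$.

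Put $\fk_\star=\bigoplus_{a,b>0}\fk_{a,b}$ and $\fp_\star=\bigoplus_{a,b>0}\fp_{a,b}$. By duality, each eigenvalue in the lemma is at least $e_{\min}+\Delta$, where $e_{\min}$ is the least eigenvalue of $\eta$ on $E$, and
\[
    \Delta=\tr(\eta\,|\,\fk_\star^-)-\tr(\eta\,|\,\fp_\star^-).
\]
Note also that $\tr(\xi_x\eta\,|\,V)=\tr(\xi'_x\eta\,|\,V)=\frac12\tr(\eta^2\,|\,V)>0$.

\vskip 5pt

$\bullet$ \textit{Case 1}: $F=\C$. Then $\fk\simeq\fp$ as $\bK$-modules, so $\Delta=0$. Moreover $e_{\min}=\tr(\xi_x\eta\,|\,V)>0$.

\vskip 5pt

$\bullet$ \textit{Case 2}: $F=\R$. Put $v_{a,b}=\dim V_{a,b}$. Since $\fp\simeq\Sym^2V$ and $\fk\simeq\wedge^2V$, we have
\[
    \tr(g\,|\,\fp)-\tr(g\,|\,\fk)=\tr(g^2\,|\,V),\qquad g\in\bK.
\]
Taking $g$ in the torus generated by $\xi_x$ and $\xi'_x$, we find
\[
    \tr(\eta\,|\,\fp_\star)-\tr(\eta\,|\,\fk_\star)=\sum_{a,b>0}2(a+b)v_{a,b}.
\]
Next take $g=\eps\exp(s\eta)$, whose square is $\exp(2s\eta)$. Only the bidegrees $(c,c)$ contribute to its trace on $\fp$ and $\fk$. Comparing the terms with $c>0$, we find
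\[
    \tr(\eps\eta\,|\,\fp_\star)-\tr(\eps\eta\,|\,\fk_\star)=\sum_{a+b>0}2(a+b)v_{a,b}.
\]
The projection to the $(-1)$-eigenspace is $(1-\eps)/2$. Therefore
\[
    \Delta=\sum_{\substack{a+b>0\\ \min(a,b)\leq0}}(a+b)v_{a,b}\ \geq\ \sum_{b>0}b\,v_{0,b}.
\]
On the other hand, $\eta$ acts on $\bigotimes_{a>0}(\det V_a)^{\otimes a}$ by $\frac12\tr(\xi_x\eta\,|\,V)$. Its eigenvalues on $\wedge^jV_0$ are at least $-\sum_{b>0}b\,v_{0,b}$, because $v_{0,-b}=v_{0,b}$. So $e_{\min}+\Delta\geq\frac12\tr(\xi_x\eta\,|\,V)>0$.
\end{proof}

\subsection{Only a split orbit contributes}

\begin{Prop}\label{P:Open}
If $X$ has no split point, then $R=0$. If $x$ is a split point, then restriction of sections to $\{x\}\times\fp_0^+\subset\widetilde X$ induces an isomorphism
\[
    R\simeq\left(\C[\fp_0^+]\otimes E\right)^{\bL^+}.
\]
\end{Prop}

\begin{proof}
Let $O$ be the orbit of a non-split point $x$, and let $X'$ be a $\bK^+$-stable open subset of $X$ in which $O$ is closed. The local cohomology of a vector bundle $\mathcal V$ along $O$ is concentrated in degree $\dim N_x$. It has a natural exhaustive filtration, whose graded pieces are the bundles on $O$ with fibers $\mathcal V_x\otimes\det N_x\otimes\Sym^kN_x$.

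For an equivariant bundle on $O$ with fiber $U$, the $\bK^+$-invariant part of its cohomology is the cohomology of the stabilizer with coefficients in $U$. It is computed by the complex
\[
    \left(\wedge^\bullet(\mathfrak n^+)^*\otimes U\right)^{\bL^+}.
\]
This complex is zero if $\eta$ has positive eigenvalues on $U$. By Lemma \ref{L:Weights} and the hypercohomology spectral sequence, we get $\mathbb H_O^\bullet(X',\calK)^{\bK^+}=0$. So removing $O$ from $X'$ does not change $\mathbb H^\bullet(X',\calK)^{\bK^+}$.

\vskip 5pt

At a split point only the bidegrees $(a,-a)$ occur, so $N_x=0$ and the orbit is open. There is only one open orbit, since $\bK^+$ permutes the components of $X$ transitively. We now remove the non-split orbits in order of increasing dimension. By (\ref{E:Hyper}), $R=0$ if nothing is left.

Otherwise we are left with the orbit of a split point $x$, whose stabilizer is the reductive group $\bL^+$. At this point $\fp_{<0}\cap\fp^-=0$ and $\fp_{\leq0}\cap\fp^+=\fp_0^+$. By (\ref{E:Fiber}), the cohomology of $\calK_x$ is $\C[\fp_0^+]\otimes E$, in degree $0$. This gives the stated isomorphism.
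\end{proof}

\vskip 10pt

\section{Proof of the main theorem}\label{S:Proof}

\subsection{Reduction step: removing the non-spherical part}\label{SS:Reduction}

Let $\pi$ be any irreducible representation of $G_n$ with $m_p(\pi)\neq0$. By (\ref{E:Bound}) and Proposition \ref{P:Open}, there is a split point $x$, which we fix. Then $\eps$ exchanges $V_a$ and $V_{-a}$. Hence
\[
    d=\dim V_{>0}=\dim V_{<0},\qquad n_0=n-2d,
\]
and the dimensions of $V_0^+$ and $V_0^-$ are $p_0=p-d$ and $q_0=q-d$. An element of $\fp_0^+$ or of $\bL^+$ is determined by its restrictions to the spaces $V_a$ with $a>0$, $V_0^+$ and $V_0^-$.

\vskip 5pt

$\bullet$ \textit{Case 1}: $F=\C$. Then $\bL^+$ is the product of the general linear groups of these spaces, and $\fp_0^+$ is its Lie algebra. The character $E$ is trivial on $\bL^+$. By the theorem of Aizenbud--Lapid in the appendix to \cite{FLO}, we have $\pi\simeq\pi^c$. So $\pi$ is even.

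\vskip 5pt

$\bullet$ \textit{Case 2}: $F=\R$. Each of these spaces carries the non-degenerate symmetric form ${}^tv\,\eps\,w$. The group $\bL^+$ is the product of their orthogonal groups, and $\fp_0^+$ is the sum of their spaces of self-adjoint operators. A general $A\in\fp_0^+$ is diagonal in orthogonal bases, so it is fixed by a group of sign changes $\{\pm1\}^{d+n_0}\subset\bL^+$. An equivariant map $\fp_0^+\to E$ takes $A$ to a vector fixed by this group. Since $R\neq0$, such a vector exists in $E\setminus\{0\}$. This forces $j=0$ and all eigenvalues $a$ to be even. So $\pi$ is even, and $E$ is a character which is trivial on $\bL^+$.

\vskip 5pt

In both cases we get $R\simeq\C[\fp_0^+]^{\bL^+}$. By Chevalley's restriction theorem, this is the ring of polynomials which are symmetric in the eigenvalues of $A$ on each of the spaces $V_a$ ($a>0$), $V_0^+$ and $V_0^-$ separately.

\vskip 5pt

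For $k\geq1$ and $a\geq0$, the function $\theta_{a,k}(A)=\tr(A^k\,|\,V_a)$ on $\fp_0$ is $L\cap K$-invariant. Hence it defines a $\bK$-invariant function on $\widetilde X$. By Theorem \ref{T:Vogan}(1), $E^\sharp$ does not occur in $\gr Z$ in positive degree, so $\theta_{a,k}\otimes E\subset J$. By Proposition \ref{P:Graded}, $\theta_{a,k}\Gamma(X,\ul E)\subset I$. Since $\Gamma(X,\ul E)$ generates $M$, it follows that $\theta_{a,k}M\subset I$, and so
\begin{equation}\label{E:Theta}
    \theta_{a,k}R\subset\bar I.
\end{equation}

Choose a basis of $V_0$, orthonormal if $F=\R$, consisting of eigenvectors of $\eps$ with eigenvalues $\eps_1,\dots,\eps_{n_0}$. Let $A_t\in\fp_0^+$ act by ${\rm diag}(t_1,\dots,t_{n_0})$ on $V_0$, and by zero on the other $V_a$. Evaluation at $(x,A_t)$ is a surjection
\[
    {\rm ev}:R\longrightarrow\C[t]^{W'},\qquad W'=\fS_{p_0}\times\fS_{q_0},
\]
whose kernel is generated by the $\theta_{a,k}$ with $a>0$. Put $I_0={\rm ev}(\bar I)$. By (\ref{E:Bound}) and (\ref{E:Theta}),
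\begin{equation}\label{E:Reduced}
    m_p(\pi)\leq\dim\C[t]^{W'}/I_0.
\end{equation}
The subspace $I_0$ is an ideal. Indeed, $I^{\bK^+}$ is stable under multiplication by the functions $\tr(A^k)$ and $\tr(\eps A^k)$ on $\fp$, and their values at $A_t$ generate $\C[t]^{W'}$.

\vskip 5pt

By (\ref{E:Theta}) with $a=0$, the ideal $I_0$ contains all symmetric polynomials without constant term. The ring $\C[t]^{W'}$ is free of rank $\binom{n_0}{p_0}$ over the symmetric polynomials. So $m_p(\pi)\leq\binom{n_0}{p_0}$, and Theorem \ref{T:General} is proved.

\subsection{The annihilator variety of the spherical part}

From now on $\pi$ is as in Theorem \ref{T:Main}, and we still assume that $m_p(\pi)\neq0$. We have seen that $\pi$ is even. Hence $\pi_0$ is the product of the characters $\delta_i\circ\det_{n_i}$ with $\delta_i$ spherical. Let $\nu$ be the partition of $n_0$ formed by these $n_i$. We use the notation of Section \ref{SS:DP}.

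\begin{Lem}\label{L:Ann}
If $f\in\C[\mathfrak{gl}_{n_0}]$ is homogeneous and vanishes on $\overline{\calO_\nu}$, then $f(A|_{V_0})\otimes E\subset J$.
\end{Lem}

\begin{proof}
The argument is that of Borho--Brylinski \cite{BB}. Regard $\mathfrak{gl}_{n_0}$ as the complexified Lie algebra of $G_{n_0}$ if $F=\R$, and as its holomorphic factor if $F=\C$. By Theorem \ref{T:Vogan}(2), the $G_{n_0}$-factor of $Z$ is induced from a character of a parabolic subgroup of type $\nu$. So the action of $\calU(\mathfrak{gl}_{n_0})$ on $Z$ factors through its image in an algebra $D$ of global twisted differential operators on the complex flag variety $\mathcal P$ of type $\nu$.

The moment map $T^*\mathcal P\to\overline{\calO_\nu}$ is proper and birational, and $\overline{\calO_\nu}$ is normal by Kraft--Procesi \cite{KP}. Hence the composite
\[
    \Sym(\mathfrak{gl}_{n_0})\longrightarrow\gr D\hookrightarrow\C[T^*\mathcal P]=\C[\overline{\calO_\nu}]
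\]
is surjective. Lift $f$ to an element of $\calU(\mathfrak{gl}_{n_0})$ of degree $\deg f$. Its image in $D$ has smaller order, so by this surjectivity it is also the image of an element of smaller degree. The difference of these two elements has symbol $f$ and annihilates $Z$. Applying it to $E^\sharp\subset\widetilde Z$ proves the lemma.
\end{proof}

\subsection{Lifting the equations}

It remains to turn the equations in Lemma \ref{L:Ann} into $\bK^+$-invariant elements of $I$.

\begin{Lem}\label{L:Lift}
The ideal $I_0$ contains every $f_{r,k,b,h}$ with $k<e_r$.
\end{Lem}

\begin{proof}
For $c\geq1$, consider the line bundle
\[
    \calL_c=\det\left(\ul{V/V_{<c}}\right)\otimes\det\left(\ul{V_{\leq-c}}\right)^{-1}
\]
on $X$. The two vector bundles have the same rank. The determinant of the map $\ul{V_{\leq-c}}\to\ul{V/V_{<c}}$ induced by $\eps$ is a $\bK^+$-invariant section $s_c$ of $\calL_c$, which does not vanish at the split point $x$. The bundle $\ul E$ is the tensor product of all $\calL_c$ if $F=\C$, and of those with $c$ odd if $F=\R$. So in both cases
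\[
    \ul E=\calL_1\otimes\calL',
\]
where $\calL'$ has a $\bK^+$-invariant section $s'$ with $s'(x)\neq0$.

\vskip 5pt

The eigenvalues of $\xi$ on $\wedge^{d+r}V$ are smallest on the $Q$-submodule $\det V_{<0}\otimes\wedge^rV_0$, and largest on the quotient $Q$-module $\det V_{>0}\otimes\wedge^rV_0$. Composing with this inclusion and this projection, every $\Phi\in\End(\wedge^{d+r}V)$ defines a global section $[\Phi]$ of $\ul{\End(\wedge^rV_0)}\otimes\calL_1$. At a point of $\widetilde X$, the operator $A$ preserves the filtration, and induces an operator $A_0$ on $V_{\leq0}/V_{<0}$. By Lemma \ref{L:Ann} and Proposition \ref{P:Graded},
\begin{equation}\label{E:Section}
    s'\cdot\tr\left([\Phi]\circ C_{r,k}(A_0)\right)\in\Gamma(X,\ul J)\subset I.
\end{equation}
Since $I$ is a $\C[\fp]$-module, this expression still lies in $I$ when $\Phi$ depends polynomially on $A\in\fp$.

\vskip 5pt

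For operators $B_1,\dots,B_m$, let $B_1\wedge\cdots\wedge B_m$ be the operator
\[
    v_1\wedge\cdots\wedge v_m\longmapsto\sum_{w\in\fS_m}B_{w(1)}v_1\wedge\cdots\wedge B_{w(m)}v_m.
\]
We take
\[
    B_i=\eps^{b_i}A^{h_i},\qquad
    \Phi(A)=\underbrace{\eps\wedge\cdots\wedge\eps}_{d\text{ times}}\wedge B_1\wedge\cdots\wedge B_r.
\]
The map $\Phi$ is $\bK^+$-equivariant, so (\ref{E:Section}) defines an element of $I^{\bK^+}$. Let us evaluate it at $(x,A_t)$.

\vskip 5pt

Each of the $d+r$ operators in $\Phi(A_t)$ preserves $V_0$. On $V_{<0}$ it acts by zero, by the identity, or by $\eps$, and the last case occurs only if the operator is $\eps$ itself. Apply $\Phi(A_t)$ to a vector of $\det V_{<0}\otimes\wedge^rV_0$. A term has a non-zero component in $\det V_{>0}\otimes\wedge^rV_0$ only if $\eps$ is applied to all $d$ vectors from $V_{<0}$. The remaining operators are then $B_1,\dots,B_r$ in some order. If $e$ is the number of indices with $(b_i,h_i)=(1,0)$, we conclude that
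\[
    [\Phi(A_t)](x)=\frac{(d+e)!}{e!}\,\left(B_1\wedge\cdots\wedge B_r\right)\big|_{\wedge^rV_0}\otimes s_1(x).
\]
On $\wedge^rV_0$, both $B_1\wedge\cdots\wedge B_r$ and $C_{r,k}(A_t|_{V_0})$ are diagonal, and the trace of their product is exactly (\ref{E:Generators}). So our element of $I^{\bK^+}$ evaluates to a non-zero multiple of $f_{r,k,b,h}$.
\end{proof}

\vskip 5pt

We can now finish. If $\pi$ is not even, then $P_\pi=0$ by Section \ref{SS:Reduction}. Suppose that $\pi$ is even. For every $p$ with $m_p(\pi)\neq0$, the inequality (\ref{E:Reduced}) and Lemmas \ref{L:Lift} and \ref{L:DP} show that $m_p(\pi)$ is at most the coefficient of $z^{p-d}$ in
\[
    \prod_{\delta_i\ {\rm spherical}}\left(1+z+\cdots+z^{n_i}\right).
\]
Proposition \ref{P:Lower} gives the opposite inequality for every $p$. Theorem \ref{T:Main} follows.

\vskip 15pt

\end{document}
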